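\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Near-optimal Column-based\\ Matrix Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Boutsidis, Drineas, and Magdon-Ismail proved that one can find, faster
than an SVD, about $2k/\epsilon$ columns of an $m\times n$ matrix whose span
contains a rank-$k$ approximation with relative Frobenius error $\epsilon$. We
give a short proof from first principles. An exact determinant identity and
H\"older's inequality take the place of their approximate SVD and their dual set
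sparsification. The proof also lowers the running time to $O(mnk)$ or,
alternatively, removes the factor $2$. A separate short argument, with one
barrier and no weights, proves their deterministic spectral norm theorem.
\end{abstract}

\section{Introduction}

Truncating the singular value decomposition (SVD) of $A\in\R^{m\times n}$ after
$k$ terms gives its best rank-$k$ approximation $A_k$. In column-based
reconstruction, the approximation must instead lie in the span of a matrix $C$
made of a few columns of $A$. Writing $\Pi^\xi_{C,k}(A)$ for the best such
approximation of rank at most $k$, one compares
\[
\|A-\Pi^\xi_{C,k}(A)\|_\xi\qquad\text{with}\qquad\|A-A_k\|_\xi,
\qquad \xi=2,\F .
\]
Boutsidis, Drineas, and Magdon-Ismail~\cite{BDM} determined the order of the best
possible ratio in both norms. We revisit their two answers.
\begin{itemize}
\item \textbf{Frobenius norm.} Their main theorem achieves relative error with
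$O(k/\epsilon)$ columns, in less time than an SVD. We prove it, running time
included, with no sparsification, no barrier function, and no estimate of the
singular values of a sampled or random matrix.
\item \textbf{Spectral norm.} Their deterministic algorithm attains the ratio
$O(\sqrt{\rho/r})$ with $r$ columns, where $\rho$ is the rank of $A$ and, say,
$2k\le r\le\rho$. We obtain this from a pivoting rule under which a single trace
never increases.
\end{itemize}

\subsection{Notation}

Throughout, $A$ has rank $\rho$ and $1\le k<\rho$. The nonzero eigenvalues of
$A\T A$ are $\lambda_1\ge\dots\ge\lambda_\rho$, and $e_j$ is their $j$-th
elementary symmetric polynomial. The columns of $V_k$ are the top $k$ right
singular vectors of $A$, so that $A_k=AV_kV_k\T$. We put
\[
\tau=\|A-A_k\|_\F^2=\sum_{i>k}\lambda_i .
\]
For a sequence $J$ of indices from $[n]=\{1,\dots,n\}$, the matrix $A_J$ consists
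of the corresponding columns, and $D_J=\det(A_J\T A_J)$. The $i$-th column of a
matrix $B$ is $b_i$, and $CC^+$ is the orthogonal projector onto the column space
of $C$. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.

\subsection{Main results}

\begin{theorem}[Fast relative-error Frobenius norm reconstruction]\label{thm:F}
Let $A\in\R^{m\times n}$ have rank $\rho$, and let $1\le k<\rho$ and
$0<\epsilon<1$. A randomized algorithm finds a matrix $C$ of at most $r$ columns
of $A$ with
\[
\E\,\|A-\Pi^\F_{C,k}(A)\|_\F^2\le(1+\epsilon)\,\|A-A_k\|_\F^2 ,
\]
at either of the following costs:
\begin{itemize}
\item[\rm(a)] $r=9k+\lceil 2k/\epsilon\rceil$, in $O(mnk)$ time;
\item[\rm(b)] $r=\frac k\epsilon\bigl(1+O(\sqrt\epsilon\,\log\frac2\epsilon)\bigr)$,
in $O(mnk\epsilon^{-1/2})$ time.
\end{itemize}
\end{theorem}

Either part implies \cite[Theorem~1.5]{BDM}, which has
$r=\frac{2k}\epsilon(1+o(1))$ as $\epsilon\to0$ and takes
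$O((mnk+nk^3)\epsilon^{-2/3})$ time. The complete proof of Theorem~\ref{thm:F} is
in Sections~\ref{sec:prel}, \ref{sec:proofF}, \ref{sec:pivot}
and~\ref{sec:sample}. It does not use the next result.

\begin{theorem}[Deterministic reconstruction]\label{thm:S}
Let $A\in\R^{m\times n}$ have rank $\rho$, let $1\le k<\rho$ and $r>k$, and put
$d=\sqrt r-\sqrt k$. A deterministic algorithm finds a matrix $C$ of at most $r$
columns of $A$ with $\|A-CC^+A\|_2^2\le\|A-A_k\|_\F^2/d^2$. Consequently,
\[
\frac{\|A-\Pi^2_{C,k}(A)\|_2^2}{\|A-A_k\|_2^2}\le1+\frac{\rho-k}{d^2}
\qquad\text{and}\qquad
\frac{\|A-\Pi^\F_{C,k}(A)\|_\F^2}{\|A-A_k\|_\F^2}\le1+\frac{k}{d^2}.
\]
The algorithm uses one SVD of $A$ and $O(rn\rho^2)$ further time.
\end{theorem}

This implies \cite[Theorem~1.1]{BDM}. That theorem bounds the unsquared spectral
ratio by $1+(\sqrt r+\sqrt{\rho-k})/d$, and its time after the SVD is
$O(rn(k^2+(\rho-k)^2))=O(rn\rho^2)$. Theorems~1.2--1.4 of \cite{BDM} offer other
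trade-offs between accuracy and time, which we neither use nor reprove.

\subsection{Running times}

As in \cite{BDM}, we count the exact arithmetic operations needed to produce $C$.
A Gaussian or uniform random number has unit cost. We use the fact that $s$
independent draws from a given distribution on $[n]$ take $O(n+s)$
time~\cite{Vose}.

\subsection{Lower bounds}

In the worst case, the squared ratio with $r$ columns cannot be below $1+k/r$ for
the Frobenius norm, or below $n/r$ for the spectral norm
\cite[Section~9]{BDM}; see also \cite{DV}. Thus the leading term $k/\epsilon$ in
Theorem~\ref{thm:F}(b) is optimal.

\subsection{Prior results on column-based matrix reconstruction}

\subsubsection{The Frobenius norm case}

One round of adaptive sampling turns a constant-factor approximation into a
relative-error one. This is due to Deshpande, Rademacher, Vempala, and
Wang~\cite{DRVW}, who build on Frieze, Kannan, and Vempala~\cite{FKV}. It is the
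last step in \cite{BDM} and also here. The difficulty is to reach a constant
factor quickly with $O(k)$ columns. For this, \cite{BDM} extends the randomized
SVD of Halko, Martinsson, and Tropp~\cite{HMT}, extends the sparsification theorem
of Batson, Spielman, and Srivastava~\cite{BSS} to two sets of vectors, and joins
them by a structural inequality. Lemma~\ref{lem:pivot} replaces all three.

Guruswami and Sinop~\cite{GS} showed that volume sampling of $r=k/\epsilon+k-1$
columns gives relative error. Their bound is stated for $CC^+A$, without the rank
constraint, and their sampler takes $O(rnm^2)$ time. Deshpande and
Vempala~\cite{DV} observed that sampling one column at a time, now called random
pivoting~\cite{CETW}, approximates volume sampling within a factor $k!$.
Epperly~\cite{Epp26} recently proved that $O(k/\epsilon+k\sqrt{\log k})$ random
pivots give relative error for $CC^+A$.

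The work closest to our argument is that paper and the concurrent one of Divan and
Gilles~\cite{DG}. Both analyze random pivoting through principal minors. In
particular, \cite[Theorem~3.1]{DG} bounds the expected \emph{product} of the
successive errors by an elementary symmetric polynomial and then takes a root, as
we do. Our first step is also known: it is the adaptive randomized pivoting of
Cortinovis and Kressner~\cite{CK}, applied to a Gaussian sketch. Its distribution
is determinantal \cite{HKPV,Epp25}, and its known guarantee loses a factor $k+1$.
Our contribution is the analysis of the two in sequence. The product identity
remains exact when weighted by the determinant of the sketch, and that weight
cancels the factor $k!$ responsible for the superlinear number of columns.

\subsubsection{The spectral norm case}

The proof in \cite{BDM} moves two barriers and selects weights, following
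\cite{BSS}. Single barriers were used by Spielman and Srivastava~\cite{SS} for
restricted invertibility, and by Kozyrev and Osinsky~\cite{KO} to select
well-conditioned submatrices. Lemma~\ref{lem:barrier} applies their idea directly
to the residual of $A$. Cai, Xu, and Xu~\cite{CXX} obtain other spectral bounds
from interlacing polynomials. Deterministic relative error in the Frobenius norm
is also available through the derandomized adaptive sampling of Boutsidis and
Woodruff~\cite{BW}.

\section{Matrix norm and determinant properties}\label{sec:prel}

\subsection{Norms and minors}

For $\xi=2,\F$ and any $C$,
\begin{equation}\label{eq:split}
\|A-\Pi^\xi_{C,k}(A)\|_\xi^2\le\|A-A_k\|_\xi^2+\|(I-CC^+)AV_k\|_\xi^2 .
\end{equation}
Indeed, $CC^+A_k$ has rank at most $k$ and lies in the span of $C$. Its error is
$X+Y$, with $X=A-A_k$ and $Y=(I-CC^+)AV_kV_k\T$. Since $XV_k=0$, we have
$(X+Y)(X+Y)\T=XX\T+YY\T$. Now take the trace or the largest eigenvalue.

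We also need
\begin{equation}\label{eq:minors}
\sum_{J\in[n]^j}D_J=j!\,e_j
\qquad\text{and}\qquad
e_{k+t}\le e_k\,\frac{\tau^t}{t!}.
\end{equation}
The first holds because the $j\times j$ principal minors of $A\T A$ sum to $e_j$.
For the second (compare \cite{DRVW,GS}), split each monomial of $e_{k+t}$ into its
$k$ smallest indices and the other $t$, all of which exceed $k$. This gives
$e_{k+t}\le e_k\cdot e_t(\lambda_{k+1},\dots,\lambda_\rho)$, and every monomial of
the last factor occurs $t!$ times in $\tau^t$.

\subsection{Gaussian determinants}

\begin{lemma}\label{lem:gauss}
Let $G\in\R^{k\times m}$ be standard Gaussian and let
$\Delta=\det(GAA\T G\T)$. Then $\E\det(GA_K)^2=k!\,D_K$ for every $K\in[n]^k$, and
\[
\bigl(\E\,\Delta^{-1/4}\bigr)^4\le\frac{9^k}{k!\,e_k}.
\]
\end{lemma}

\begin{proof}
Let $H\in\R^{k\times k}$ be standard Gaussian and let $Z=\det(H)^2$. By
Gram--Schmidt, $Z$ is a product of independent variables
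$\chi_1^2,\dots,\chi_k^2$, so $\E Z=k!$. If $W\in\R^{m\times k}$ has orthonormal
columns, then $GW$ is distributed as $H$. A QR factorization of $A_K$ therefore
gives the first claim.

The function $x^{-1/4}$ is convex, and $\chi_j^2/j$ is an average of $j$ copies of
$\chi_1^2$. Hence
\[
\E(\chi_j^2/j)^{-1/4}\le\E(\chi_1^2)^{-1/4}
=2^{-1/4}\,\Gamma(\tfrac14)/\sqrt\pi=1.720\ldots<9^{1/4},
\]
and so $(\E Z^{-1/4})^4\le9^k/k!$. Let $U\in\R^{m\times\rho}$ hold the left
singular vectors of $A$. By Cauchy--Binet,
\[
\Delta=\sum_{L\subseteq[\rho],\ |L|=k}
\Bigl(\prod_{i\in L}\lambda_i\Bigr)\det(GU_L)^2 .
\]
Thus $\Delta/e_k$ is a fixed convex combination of variables that are each
distributed as $Z$. Convexity gives $\E(\Delta/e_k)^{-1/4}\le\E Z^{-1/4}$.
\end{proof}

\section{Main Tools}

To \emph{pivot} at a nonzero column $b_i$ of $B$ is to replace $B$ by
$(I-b_ib_i\T/\|b_i\|_2^2)B$. This is one step of Gram--Schmidt, and it lowers the
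rank by one. After pivots at a sequence $J$, starting from $M$, the current matrix
is $(I-M_JM_J^+)M$, and the squared lengths of the pivot columns have product
$\det(M_J\T M_J)$.

\subsection{Random pivoting}

A \emph{random pivot} chooses $i$ with probability $\|b_i\|_2^2/\|B\|_\F^2$, where
$B$ is the current matrix. Our algorithm has integer parameters $t\ge5$ and
$s\ge1$.

\begin{enumerate}
\item Draw a standard Gaussian $G\in\R^{k\times m}$. Orthonormalize the rows of
$GA$ to get $Q\in\R^{k\times n}$. Make $k$ random pivots on $Q$, and let $K$ be
the sequence of their indices.
\item Make $t$ random pivots on $(I-A_KA_K^+)A$, stopping if it becomes zero.
Append their indices to $K$ to get $J$, and let $B=(I-A_JA_J^+)A$ be the final
matrix.
\item If $B\ne0$, draw $s$ independent indices with probabilities
$p_i=\|b_i\|_2^2/\|B\|_\F^2$. Return the matrix $C$ of all columns of $A$ whose
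indices were chosen in the three steps.
\end{enumerate}

\begin{lemma}[Sketched random pivoting]\label{lem:pivot}
After Step~2,
\[
\E\|B\|_\F^2\le\gamma\,\tau,
\qquad\text{where}\qquad
\gamma=\left(9^k\binom{k+t}{k}\right)^{1/t}.
\]
\end{lemma}

\begin{lemma}[Adaptive sampling, after \cite{DRVW,FKV}]\label{lem:sample}
Conditionally on Steps~1 and~2, every fixed unit vector $v\in\R^n$ satisfies
$\E\|(I-CC^+)Av\|_2^2\le\|B\|_\F^2/s$.
\end{lemma}

\subsection{Deterministic pivoting}

Let $R$ be positive semidefinite, with $i$-th column $x$. Define
\[
R^{(i)}=R-xx\T/R_{ii}\quad\text{if }R_{ii}>0,
\qquad\quad
F_\theta(R)=R(I-\theta R)^{-1}\quad\text{if }\theta R\prec I.
\]
Both matrices are positive semidefinite, and $\theta$ may be negative. A pivot at
column $i$ of $B$ changes $R=B\T B$ into $R^{(i)}$.

\begin{lemma}[One barrier step]\label{lem:barrier}
Let $R\ne0$ be positive semidefinite and let $\delta>0$. Suppose that
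$\theta R\prec I$ and $\tr F_\theta(R)<1/\delta$. Then $\theta'=\theta+\delta$
satisfies $\theta'R\prec I$. Let $M=F_{\theta'}(R)$, and let $i$ maximize
$(M^2)_{ii}/M_{ii}$ among the indices with $M_{ii}>0$. Then $R_{ii}>0$,
\[
\theta'R^{(i)}\prec I,\qquad\text{and}\qquad
\tr F_{\theta'}(R^{(i)})\le\tr F_\theta(R).
\]
\end{lemma}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem~\ref{thm:F}}\label{sec:proofF}

Apply Lemma~\ref{lem:sample} to each column of $V_k$ in \eqref{eq:split}, and then
apply Lemma~\ref{lem:pivot}:
\[
\E\,\|A-\Pi^\F_{C,k}(A)\|_\F^2\le\tau+\frac ks\,\E\|B\|_\F^2
\le\Bigl(1+\frac{\gamma k}{s}\Bigr)\tau .
\]
So any $s\ge\gamma k/\epsilon$ gives the required error, with at most $k+t+s$
columns. Take $t=ck$ for an integer $c\ge5$. Since
$\binom{k+t}{k}\le(\mathrm e(c+1))^k$,
\[
\gamma\le\bigl(9\mathrm e(c+1)\bigr)^{1/c}.
\]
For (a), let $c=8$. Then $\gamma\le(81\mathrm e)^{1/8}<256^{1/8}=2$, and
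$s=\lceil2k/\epsilon\rceil$ suffices. For (b), let
$c=\lceil5/\sqrt\epsilon\,\rceil$ and $s=\lceil\gamma k/\epsilon\rceil$. Then
$\gamma\le1+O(\sqrt\epsilon\log\frac2\epsilon)$ and $k+t=O(k/\sqrt\epsilon)$.

Step~1 costs $O(mnk+nk^2)=O(mnk)$. Step~2 consists of at most $k+t$ pivots on an
$m\times n$ matrix, at $O(mn)$ each. We may assume $s<n$, since otherwise we can
return all of $A$. Step~3 then costs $O(mn)$, and the total is $O(cmnk)$. \qed

\subsection{Proof of Theorem~\ref{thm:S}}

Start with $B=A$, and set $\theta_0=-d\sqrt k/\tau$ and $\delta=d/(\tau\sqrt r)$.
Then
\[
\tr F_{\theta_0}(A\T A)=\sum_{i=1}^\rho\frac{\lambda_i}{1+|\theta_0|\lambda_i}
<\frac{k}{|\theta_0|}+\tau=\frac1\delta .
\]
Apply Lemma~\ref{lem:barrier} to $R=B\T B$ repeatedly, each time pivoting at the
index it provides and increasing $\theta$ by $\delta$. Its hypotheses persist.
Either $B$ vanishes, or after $r$ pivots we have $\theta B\T B\prec I$ with
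$\theta=\theta_0+r\delta=d^2/\tau$. In both cases $B=A-CC^+A$ satisfies
$\|B\|_2^2\le\tau/d^2$. The two ratios follow from \eqref{eq:split}, because
$\tau\le(\rho-k)\|A-A_k\|_2^2$ and $\|BV_k\|_\F^2\le k\|B\|_2^2$.

The indices depend only on $A\T A$. Given the SVD $A=U\Sigma V\T$, we may
therefore run the procedure on $\Sigma V\T\in\R^{\rho\times n}$. With
$W=(I-\theta'BB\T)^{-1}B$, we have $M=B\T W$, so $M_{ii}=b_i\T w_i$ and
$(M^2)_{ii}=w_i\T BB\T w_i$. Each step thus costs $O(n\rho^2)$. \qed

\section{Sketched Random Pivoting: proof of Lemma~\ref{lem:pivot}}\label{sec:pivot}

By Lemma~\ref{lem:gauss}, $\Delta>0$ almost surely, so Step~1 is well defined.
After $j$ pivots, $Q$ has been multiplied on the left by an orthogonal projector
of rank $k-j$. Its rows were orthonormal, so its squared Frobenius norm is then
$k-j$. Multiplying the probabilities of the $k$ pivots gives
\[
\Prob(K\mid G)=\frac{\det(Q_K)^2}{k!}=\frac{\det(GA_K)^2}{k!\,\Delta}.
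\]
In particular, the chosen $A_K$ has rank $k$. If $k+t\ge\rho$, then Step~2 ends
with $B=0$ and there is nothing to prove. Assume $k+t<\rho$.

Only sequences $J\in[n]^{k+t}$ with $D_J>0$ can occur. Fix one, and let $K$ be its
first $k$ entries. Let $\phi_j$ be the squared Frobenius norm of the residual of
$A$ after pivoting at the first $k+j$ entries. These numbers depend only on $J$,
and $\phi_0\ge\dots\ge\phi_t=\|B\|_\F^2$. The squared lengths of the pivot columns
in Step~2 have product $D_J/D_K$, so
\[
\Prob(J\mid G)=\frac{\det(GA_K)^2}{k!\,\Delta}\cdot
\frac{D_J}{D_K\,\phi_0\cdots\phi_{t-1}} .
\]
Multiply by $\Delta\,\phi_0\cdots\phi_{t-1}$ and average over $G$. By
Lemma~\ref{lem:gauss}, the right side becomes $D_J$. Summing over $J$ and using
\eqref{eq:minors}, we get the identity
\begin{equation}\label{eq:identity}
\E\bigl[\Delta\,\phi_0\cdots\phi_{t-1}\bigr]=(k+t)!\,e_{k+t}.
\end{equation}
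Hence $\E[\Delta\,\phi_t^t]\le(k+t)!\,e_k\tau^t/t!$, again by \eqref{eq:minors}.

To remove $\Delta$, write $\phi_t=(\Delta\phi_t^t)^{1/t}\Delta^{-1/t}$ and apply
H\"older's inequality with exponents $t$ and $t/(t-1)$:
\[
(\E\phi_t)^t\le\E[\Delta\,\phi_t^t]\,\bigl(\E\,\Delta^{-1/(t-1)}\bigr)^{t-1}.
\]
Since $t-1\ge4$, Jensen's inequality bounds the last factor by
$(\E\Delta^{-1/4})^4$. Lemma~\ref{lem:gauss} now yields
\[
(\E\phi_t)^t\le\frac{(k+t)!\,e_k\,\tau^t}{t!}\cdot\frac{9^k}{k!\,e_k}
=9^k\binom{k+t}{k}\tau^t . \tag*{\qed}
\]

\section{Adaptive Sampling: proof of Lemma~\ref{lem:sample}}\label{sec:sample}

We include the standard argument. The case $B=0$ is trivial. Otherwise, let
$i_1,\dots,i_s$ be the indices drawn in Step~3, and put
\[
w=\frac1s\sum_{\ell=1}^s\frac{v_{i_\ell}}{p_{i_\ell}}\,b_{i_\ell}.
\]
This is an average of $s$ independent vectors with mean $Bv$, so
\[
\E\|Bv-w\|_2^2\le\frac1s\sum_{i:\,p_i>0}\frac{v_i^2\,\|b_i\|_2^2}{p_i}
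\le\frac{\|B\|_\F^2}{s}.
\]
The columns of $A-B$ lie in the span of $A_J$. Therefore $(A-B)v$ and every
sampled $b_i$ lie in the span of $C$. So does $(A-B)v+w$, which differs from $Av$
by $Bv-w$. \qed

\section{One Barrier Step: proof of Lemma~\ref{lem:barrier}}

A positive eigenvalue $\lambda$ of $R$ gives the eigenvalue
$(1/\lambda-\theta)^{-1}$ of $F_\theta(R)$, which lies in $(0,1/\delta)$. Hence
$1/\lambda>\theta'$, and $\theta'R\prec I$. The matrices $M$ and $R$ have the same
kernel, so $M_{ii}>0$ implies $R_{ii}>0$. Also $0\preceq R^{(i)}\preceq R$, so
$\theta'R^{(i)}\prec I$.

If $M$ has eigenvalues $\mu_j$, then $F_\theta(R)$ has eigenvalues
$\mu_j/(1+\delta\mu_j)$. Let $q=\tr M^2/\tr M$. Jensen's inequality, with weights
$\mu_j/\tr M$, gives $\tr F_\theta(R)\ge\tr M/(1+\delta q)$. As
$\delta\tr F_\theta(R)<1$, this implies $\tr M\le\tr F_\theta(R)+q$. The largest
ratio $(M^2)_{ii}/M_{ii}$ is at least $q$, and so
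\[
\tr M^{(i)}=\tr M-\frac{(M^2)_{ii}}{M_{ii}}\le\tr F_\theta(R).
\]

It remains to check that $M^{(i)}=F_{\theta'}(R^{(i)})$. Let $x$ and $y$ be the
$i$-th columns of $R$ and $M$. From $(I-\theta'R)M=R$ we get $(I-\theta'R)y=x$,
and hence
\[
M^{(i)}-\theta'RM^{(i)}=R-xy\T/M_{ii}.
\]
Multiply on the left by $P=I-xu\T/R_{ii}$, where $u$ is the $i$-th standard basis
vector. We have $PR=R^{(i)}$ and $Px=0$. Moreover $PM^{(i)}=M^{(i)}$, because the
$i$-th row of $M^{(i)}$ is zero. The result is
$(I-\theta'R^{(i)})M^{(i)}=R^{(i)}$, as required. \qed

\section{Conclusions and Open Problems}

Fast column selection with $O(k/\epsilon)$ columns follows from the identity
\eqref{eq:identity}, a negative moment of a Gaussian determinant, and a variance
computation. Two questions remain. First, does random pivoting reach a constant
factor in $O(k)$ steps without the sketch in Step~1? This would remove the term
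$k\sqrt{\log k}$ from \cite{Epp26}. Second, can the bound $k/\epsilon+k-1$
of~\cite{GS} be attained, with the rank constraint, in $O(mnk)$ time?

\end{document}
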